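\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{plem}[prop]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}

\title{Strongly minimal structures interpretable in the $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Every strongly minimal structure interpretable in a $p$-adically closed field
is shown to be locally modular. Along the way Zilber's trichotomy is proved for
the strongly minimal structures definable in any henselian valued field of
characteristic zero.
\end{abstract}

\section{Introduction}
The goal of this paper is Proposition \ref{main}: a strongly minimal structure
interpretable in a $p$-adically closed field is locally modular. Its universe may
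have any dimension and may lie in any imaginary sort. Most of the argument works
for many more fields and gives Proposition \ref{field}, by which a strongly
minimal structure definable in a henselian valued field of characteristic zero
is locally modular or interprets an algebraically closed field. Nothing is assumed
there about the residue field or the (nontrivial) value group.

Zilber conjectured this alternative for all strongly minimal structures, and
Hrushovski refuted it in \cite{new-set}. The restricted trichotomy is the problem
of proving it for the structures interpretable in a given tame field. For
algebraically closed fields it was settled, after \cite{rabinovich} and
\cite{hasson-sustretov}, by Castle \cite{castle} in characteristic zero and by
Castle, Hasson and Ye \cite{chy} in general. The last paper, which is the closest
to this one, also proves it for the structures definable in algebraically closed
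valued fields. Its axiomatic setting includes the henselian fields of
characteristic zero, but a group is constructed there only under additional
hypotheses. For o-minimal structures see \cite{hop} and \cite{ehp}. As far as I
know the $p$-adic case and the general henselian case were open.

We rely on three results. The first two concern strongly minimal structures in
general.
\begin{prop}\label{pseudolinear}
Let $M$ be a saturated strongly minimal structure which is not locally modular.
Then there are stationary types of rank one in $M^2$ whose canonical bases have
arbitrarily large rank.
\end{prop}
This is due to Hrushovski, see Sections 2.2 and 5.3 of \cite{gst}.
\begin{prop}\label{configuration}
Let $M$ be a saturated strongly minimal structure, and work over a small set of
parameters. Let $\gamma_1,\gamma_2,\gamma_3$ have rank $2$ and $s_0,s_1,s_2$ have
rank $1$. Suppose that
\begin{enumerate}
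\item $(\gamma_1,\gamma_2,s_0)$ has rank $5$, and each $\gamma_i$ is algebraic
over the other two;
\item if $(\gamma,s,s')$ is one of $(\gamma_1,s_0,s_1)$, $(\gamma_2,s_1,s_2)$,
$(\gamma_3,s_0,s_2)$, then $s$ and $s'$ are interalgebraic over $\gamma$ and
$\Cb(ss'/\gamma)$ has rank $2$.
\end{enumerate}
Then $M$ interprets an algebraically closed field.
\end{prop}
This is Hrushovski's field configuration. The conditions imply that every triple
other than the four dependent ones listed is independent. The group configuration
theorem, Section 5.4 of \cite{gst}, gives a connected group of rank $2$ acting
faithfully and transitively on a strongly minimal set, and Theorem 3.27 of
\cite{poizat} gives the field.
\begin{prop}\label{p-adic-fields}
An infinite field interpretable in a field $K$ elementarily equivalent to
$\mathbb{Q}_p$ is definably isomorphic to a finite extension of $K$.
\end{prop}
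This was proved by Halevi, Hasson and Peterzil \cite{hhp}. It is the reason why
the $p$-adic trichotomy takes the form of local modularity.

The method has some resemblance to Acosta L\'opez's classification \cite{acosta} of the
one dimensional $p$-adic groups. There a definable group is studied on a
type-definable piece on which, thanks to algebraic boundedness, it is algebraic.
One passes between this piece and the whole through a pair of groups $o\subset O$
and the standard part map $O\to O/o$, and cell decomposition reduces definable
sets to balls and intervals. Here there is no group to begin with, and we work
with the plane curves of a strongly minimal structure $M$. Sections
\ref{deformations} and \ref{coherent} set up the algebraic description of an
infinitesimal neighbourhood. Section \ref{rank} controls the rank of $M$ on such
a neighbourhood. In Section \ref{slopes} we evaluate a curve at an infinitesimally
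close point, take standard parts, and conclude that its derivative is algebraic
over a single element of $M$. This is the main new step. The field is then built
in Section \ref{positive}, and the imaginary sorts of dimension zero are treated
with balls and intervals in Section \ref{zero}.

Several ideas are borrowed. Counting intersections with generic curves in
order to detect closure points, as in Section \ref{rank}, and the use of coherent
tuples, come from \cite{castle} and \cite{chy}, with an earlier form in
\cite{ehp}. Building a field from slopes goes back to \cite{rabinovich} and
\cite{marker-pillay}. The dimension of imaginaries is that of Gagelman
\cite{gagelman}, and our deformations of imaginaries replace the topologies of
\cite{johnson}. Section \ref{zero} is in the spirit of the treatment of the value
group and of the closed balls in \cite{hhp} and \cite{chy}.

\section{Infinitesimal deformations}\label{deformations}
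Let $K$ be a field of characteristic zero, possibly with more structure. As in
\cite{acosta} we make the harmless convention that $K$ is saturated of
inaccessible cardinality, and small means of smaller cardinality. The closures
$\acl$ and $\dcl$ are taken in $K^{eq}$, and $\td$ is transcendence degree.

Let $k_0\preceq k\prec K$ be small, and let $O$ be a henselian valuation ring
with $k\subset O\subset K$ and with maximal ideal $o$. If $E$ is a field between
$k_0$ and $k$, a \emph{lift} of $E$ is a morphism of $k_0$-algebras $j:E\to O$
such that $j(a)-a\in o$ for all $a\in E$.
\begin{plem}\label{lifts}
Let $j$ be a lift of $E$, let $E\subset E'\subset k$ be a field, let $\tau$ be a
transcendence basis of $E'$ over $E$, and let $\tilde\tau$ be congruent to $\tau$
modulo $o$. Then $j$ extends to a unique lift of $E'$ sending $\tau$ to
$\tilde\tau$.
\end{plem}
\begin{proof}
If $P$ is a nonzero polynomial over $E$ then $j(P)(\tilde\tau)$ is congruent to
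$P(\tau)\in k^{\times}$, so it is a unit of $O$. Thus $j$ extends to $E(\tau)$.
An element algebraic over a field on which $j$ is defined is a simple root of its
minimal polynomial $P$, and by Hensel's lemma $j(P)$ has exactly one root
congruent to it. Zorn's lemma finishes the proof.
\end{proof}
We call $K$ \emph{deformable} if for all small $k_0\preceq k\prec K$ the ring $O$
can be chosen so that $o\neq 0$, $O$ has infinite transcendence degree over $k$,
and every lift of $k$ is an elementary map $k\to K$.
\begin{plem}\label{examples}
In characteristic zero the following are deformable.
\begin{enumerate}
\item Fields with a nontrivial henselian valuation, in the language of valued
fields.
\item Large fields which are model complete in the language of rings with
constants.
\end{enumerate}
\end{plem}
\begin{proof}
1) Take
\[
O=\{x\mid v(x)\geq v(b)\text{ for some }b\in k^{\times}\},\qquad
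o=\{x\mid v(x)>v(b)\text{ for all }b\in k^{\times}\}.
\]
The ring $O$ is henselian, being a coarsening of a henselian valuation ring, and
$o\neq 0$ by saturation. Let ${\rm rv}_n$ be the projection of $K$ to
$K^{\times}/(1+n\mathfrak m)\cup\{0\}$, where $\mathfrak m$ is the maximal ideal
of $v$. By relative quantifier elimination \cite{flenner}, the type over $k_0$ of
a tuple $a$ is determined by the elements ${\rm rv}_n(P(a))$, for $n\geq1$ and
$P$ a polynomial over $k_0$. If $j$ is a lift and $b\in k^{\times}$ then
$v(j(b)-b)>v(nb)$, so ${\rm rv}_n(j(b))={\rm rv}_n(b)$. Hence $j$ is elementary.

2) Large means existentially closed in its field of Laurent series. This is an
elementary property and it holds for henselian fields \cite{pop}. So $k$ is
existentially closed in the union of the fields $k((t_1))\cdots((t_n))$, and this
union embeds in $K$ over $k$. Let $O$ be its natural valuation ring with residue
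field $k$. Lifts are elementary by model completeness.
\end{proof}
From now on $K$ is deformable and the elements of $k_0$ are constants of the
language $\mathcal L$. The letter $k$ denotes a small $|\mathcal L|^+$-saturated
elementary submodel containing the finitely many elements under discussion, and
$O$ is as in the definition.

If $b\in K$ is transcendental over $k_0(a)$, for a finite tuple $a$ of $K$, then
by Lemma \ref{lifts} all the elements of $b+o$ have the same type over $a$. So on
$K$ the model theoretic algebraic closure is the relative algebraic closure of
fields. For a small set $A\subset K^{eq}$ we put
\[
[A]=\acl(A)\cap K,\qquad \dim(e/A)=\td([Ae]/[A]).
\]
The field $[A]$ is relatively algebraically closed in $K$, and $\dim$ is
additive.
\begin{plem}\label{coordinates}
\begin{enumerate}
\item For each $e\in K^{eq}$ there is a finite tuple $c(e)$ in $K\cap\dcl(e)$ with
the following property. For every small $A\subset K$ there is a finite tuple $a$
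of $K$, algebraically independent from $A$ over $k_0(c(e))$, with $e\in\dcl(a)$.
\item $[A]$ is the relative algebraic closure of $k_0(c(e):e\in A)$.
\item If $A\subset C\subset K^{eq}$ are small, then $\tp(e/A)$ has a realization
$e'$ with $\dim(e'/C)=\dim(e/A)$.
\end{enumerate}
\end{plem}
\begin{proof}
1) Take a finite tuple $a_0$ of $K$ with $e\in\dcl(a_0)$. Let $V$ be the Zariski
closure of the set of realizations of $\tp(a_0/e)$, and let $c(e)$ generate the
field of definition of its ideal. The automorphisms fixing $e$ preserve this
ideal, so $c(e)\in\dcl(e)$. By compactness there is a realization $a$ of
transcendence degree $\dim V$ over $k_0(c(e),A)$. Its transcendence degree over
$k_0(c(e))$ is at most $\dim V$, so it is as required.

2) Choosing the tuples $a$ one after the other, we see that
$(c(e_1),\dots,c(e_n))$ has the property in 1) for $(e_1,\dots,e_n)$. If
$b\in[e_1\dots e_n]$, apply this property to the set $\{b\}$. Then $b$ is algebraic
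over $k_0(a)$ and independent from $a$ over $k_0(c(e_1),\dots,c(e_n))$, so it is
algebraic over the latter field.

3) Let $\tau\subset c(e)$ be a transcendence basis of $[Ae]$ over $[A]$. The
Zariski closure of the set of realizations of $\tp(\tau/A)$ is defined over $[A]$
and contains $\tau$, so it is the whole affine space. By compactness some
realization is algebraically independent over $[C]$. Move $e$ by an automorphism
over $A$ taking $\tau$ to it.
\end{proof}
We call $c(e)$ the \emph{coordinates} of $e$. We choose them to be given by one
$0$-definable function on each complete type. The coordinates of a finite tuple
are those of its entries, one after the other.

A lift $j$ of $k$ is elementary, so it extends to $k^{eq}$. If $e$ is a finite
tuple of $k^{eq}$ we call $j(e)$ a \emph{deformation} of $e$. It has the same type
as $e$, and $c(j(e))=j(c(e))$.
\begin{plem}\label{unique}
Let $j,j'$ be lifts of $k$ and $e,e'\in k^{eq}$.
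\begin{enumerate}
\item If $j$ and $j'$ agree on $c(e)$ then $j(e)=j'(e)$.
\item If $j(e)=j'(e')$ then $e=e'$.
\end{enumerate}
\end{plem}
\begin{proof}
1) Put $E=k_0(c(e))$. By Lemma \ref{coordinates} and the saturation of $k$ there
are tuples $a,a'$ of $k$, algebraically independent from each other over $E$, with
$e\in\dcl(a)\cap\dcl(a')$. Apply Lemma \ref{lifts} to the union of transcendence
bases of $E(a)$ and $E(a')$ over $E$. We get a lift $j''$ of $k$ which agrees with
$j$ on $E(a)$ and with $j'$ on $E(a')$. Then $j(e)=j''(e)=j'(e)$.

2) We have $j(c(e))=j'(c(e'))$, and reducing modulo $o$ gives $c(e)=c(e')$. By 1)
$j(e')=j'(e')=j(e)$, so $e=e'$.
\end{proof}
So a lift of any field containing $c(e)$ determines a deformation of $e$. In other
words, let $V(e)$ be the affine variety over $k_0$ with generic point $c(e)$. Then
the deformations of $e$ correspond exactly to the $O$-points of $V(e)$ which are
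congruent to $c(e)$.

All derivations below vanish on $k_0$ and take values in $K$. We shall use the
following without comment. Suppose two subfields of $K$ are algebraically
independent over a common subfield. Then derivations of them which agree on that
subfield have a common extension, as one sees by taking transcendence bases.

\section{Coherent tuples}\label{coherent}
Let $M$ be a strongly minimal structure interpreted in $K$, and suppose that it is
not locally modular. We choose $k_0$ so that the interpretation needs no other
parameters, and we name in $M$ the elements of $M(k_0)$. This does not affect
local modularity.

We write $\rk$, $\cl$, $\tp_M$ and $\Cb$ for Morley rank, algebraic closure, type,
and canonical base of a strong type in $M^{eq}$. Independence of tuples of $M$ is
meant in the sense of $M$. Note that $\cl(A)\subset\acl(A)$. As
$M\cap\cl(\emptyset)$ is infinite, $M$ has weak elimination of imaginaries. Thus
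each element of $M^{eq}$ is definable over a finite tuple of $M$ which is
algebraic over it.
\begin{plem}\label{curves}
For arbitrarily large $r\geq3$ there is a type $q=\tp_M(x,y,f)$, with $x,y\in M$
and $f=(f^1,\dots,f^r)\in M^r$, such that:
\begin{enumerate}
\item The tuples $(x,f)$, $(y,f)$ and $(x,y,f^1)$ are independent,
$y\in\cl(xf)$, and $f$ is interalgebraic with $\Cb(xy/f)$.
\item If $x\notin\cl(Cf)$ and $f\not\subset\cl(C)$, then
$\rk(f/Cxy)=\rk(f/C)-1$.
\end{enumerate}
\end{plem}
\begin{proof}
Let $(x,y)$ realize a type given by Proposition \ref{pseudolinear}, with canonical
base of rank $r\geq 3$. Let $f$ be an independent tuple interalgebraic with this
canonical base. If $x$ or $y$ were in $\cl(f)$, the canonical base would have rank
at most one. In the situation of 2), $\Cb(xy/Cf)=\Cb(xy/f)$ is not in $\cl(C)$. So
$\rk(xy/C)=2$, and 2) follows by additivity. For $C=\emptyset$ we get $\rk(xy)=2$
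and $\rk(f/xy)=r-1$, and after reordering $f^1\notin\cl(xy)$.
\end{proof}
We think of $f$ as a plane curve passing through the point $(x,y)$.

The \emph{dimension} $d$ of $M$ is the maximum of $\dim(a)$ for $a\in M$. It is
finite, and it is positive if the universe of $M$ is a subset of some $K^n$. Until
the end of Section \ref{positive} we fix $q$ and assume $d>0$.

For a finite tuple $a$ of $M$ and a small $A\subset M$ we have
\begin{equation}\label{inequality}
\dim(a/A)\leq d\rk(a/A).
\end{equation}
Conversely, a type of $M$ over $A$ of rank $\rho$ has a realization of dimension
$d\rho$ over any given small set containing $A$. Indeed Lemma \ref{coordinates}
gives $\rho$ elements of $M$ with this dimension. They are independent over $A$ by
\eqref{inequality}, so they are a basis of a realization.

A finite tuple $a$ of $M$ is \emph{coherent} if $\dim(a)=d\rk(a)$.
\begin{plem}\label{coherence}
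Let $a$ be coherent and let $b,b',B$ be finite tuples in $M\cap\cl(a)$. Then
$\dim(b/B)=d\rk(b/B)$. If $b$ is independent from $b'$ over $B$, then $[Bb]$ and
$[Bb']$ are algebraically independent over $[B]$, and their intersection is $[B]$.
\end{plem}
\begin{proof}
The inequalities \eqref{inequality} for $B$, for $b$ over $B$, and for $a$ over
$Bb$ add up to an equality. So each of them is an equality, and the rest follows.
\end{proof}
For $a\in M$ of dimension $d$ let $\dot a\subset c(a)$ be a transcendence basis of
$[a]$ over $k_0$. We write it as a column, and choose it by a rule depending only
on $\tp(a)$.

Let $f$ be any finite tuple of $M$. Suppose $(x,f)$ is coherent, $x\notin\cl(f)$,
and $y\in M\cap\cl(xf)$ is not in $\cl(\emptyset)$. Then $\dot x$ is a
transcendence basis of $[xf]$ over $[f]$. So there is a unique $d\times d$ matrix
$J=(\partial y/\partial x)_f$ over $[xf]$ such that $\delta\dot y=J\delta\dot x$
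for all derivations $\delta$ of $[xf]$ which vanish on $[f]$. If $x\in\cl(yf)$ then
$J$ is invertible, with inverse $(\partial x/\partial y)_f$.
\begin{plem}\label{transversal}
Let $(x,y,f)$ be a coherent realization of $q$, and let $P$ be $(x,y)$ or
$(x,y,f^1)$. If $f^*$ realizes $\tp(f/P)$ and $\dim(f^*/Pf)=\dim(f/P)$, then
$(\partial y/\partial x)_f-(\partial y/\partial x)_{f^*}$ is invertible. In
particular $(\partial y/\partial x)_f$ is not a matrix over $[P]$.
\end{plem}
\begin{proof}
By \eqref{inequality} $f^*$ is independent from $f$ over $P$. As
$\rk(f/P)\geq r-2>0$, we get $f\not\subset\cl(f^*)$. It follows that
$x\in\cl(ff^*)$, since otherwise $\Cb(xy/f)=\Cb(xy/ff^*)=\Cb(xy/f^*)$.

Let $w\in K^d$ be in the kernel of the difference. Let $\delta$ be the derivation
of $[xf]$ which vanishes on $[f]$ and sends $\dot x$ to $w$, and define $\delta^*$
on $[xf^*]$ in the same way. They agree on $\dot x$ and $\dot y$, and therefore on
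$[P]$. So they extend to one derivation of $[xff^*]=[ff^*]$. This derivation
vanishes on $[f]$ and $[f^*]$, so it is zero, and $w=0$.

For the last statement take $f^*$ conjugate to $f$ over $\acl(P)$. If
$(\partial y/\partial x)_f$ were over $[P]$, the difference would be zero.
\end{proof}

\section{Rank of a deformation}\label{rank}
Here we compare the dependencies in $M$ of a tuple with those of an
infinitesimally close tuple. A tuple of length $m$ and rank $m-1$ has a unique
minimal dependent set of indices, which we call its \emph{circuit}. For a set of
indices $A$ we write $\eta_A$ for the corresponding subtuple of $\eta$.

Let $u\in M$, $\eta\in M^m$, and $f=(f_1,\dots,f_m)$ with $f_i\in M^r$. We say that
$(u,\eta,f)$ is \emph{free} if every $(u,\eta_i,f_i)$ realizes $q$ and
$\rk(uf/\eta)$ has its largest possible value $1+m(r-1)$. In this case every
$(u,\eta_A,f_A)$ is free, and as $\eta_A\subset\cl(uf_A)$ we have
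\begin{equation}\label{free-rank}
\rk(uf_A)=\rk(\eta_A)+1+|A|(r-1).
\end{equation}
\begin{plem}\label{free}
Let $(u,\eta,f)$ be free.
\begin{enumerate}
\item If $\eta_A$ is independent then $(u,f_A)$ is independent.
\item If $\eta$ has rank $m-1$ and circuit $I$, then $u\in\cl(f_I)$ and $f$ is
independent.
\end{enumerate}
\end{plem}
\begin{proof}
1) This is \eqref{free-rank}.

2) By \eqref{free-rank}, $\rk(uf_I)=|I|r$ and $\rk(uf)=mr$. So it is enough to see
that $u\in\cl(f_I)$. If not, there is a realization $(u^*,\eta_I^*)$ of
$\tp_M(u\eta_I/f_I)$ with $u^*\notin\cl(uf_I)$. By Lemma \ref{curves},
$\rk(f_i/u\eta_iu^*\eta_i^*)=r-2$ for $i\in I$. Then
\[
|I|r+1=\rk(uu^*f_I)\leq\rk(u\eta_I)+\rk(u^*\eta_I^*)+|I|(r-2)=|I|r,
\]
which is absurd.
\end{proof}
In the next statement the tuple $\xi$ need not be coherent, and its entries may be
deformed by different lifts.
\begin{prop}\label{semicontinuity}
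Let $\xi_1,\dots,\xi_m\in M(k)$ each have dimension $d$, and let $\tilde\xi_i$ be a
deformation of $\xi_i$. Suppose $\rk(\tilde\xi)=m-1$ and $\rk(\xi)\geq m-1$. Let
$I$ be the circuit of $\tilde\xi$, and let $I_0$ be the circuit of $\xi$, or the
empty set if $\xi$ is independent. Then $|I\setminus I_0|\leq1$.
\end{prop}
\begin{proof}
Suppose $|I\setminus I_0|\geq2$. Choose $u_0$ and $f=(f_1,\dots,f_m)$ in $M(k)$ so
that each $(u_0,\xi_i,f_i)$ realizes $q$, and
\[
\dim(u_0/\xi)=d,\qquad \dim(f/u_0\xi)=m(r-1)d.
\]
Then each $(u_0,\xi_i,f_i)$ is coherent, and $(u_0,\xi,f)$ is free by
\eqref{inequality}.

Let $\tau_i\subset c(f_i)$ be a transcendence basis of $[u_0f_i]$ over
$[u_0\xi_i]$. Add to the entries of $\dot u_0,\tau_1,\dots,\tau_m$ elements of $o$
which are algebraically independent over $k(c(\tilde\xi))$. By Lemmas \ref{lifts}
and \ref{unique} this determines deformations $(\tilde u_0,\tilde\xi_i,\tilde f_i)$
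of $(u_0,\xi_i,f_i)$, with the same $\tilde u_0$ for all $i$. The dimension of
$(\tilde u_0,\tilde f)$ over $\tilde\xi$ is at least $d+m(r-1)d$, so
$(\tilde u_0,\tilde\xi,\tilde f)$ is also free. By Lemma \ref{free} both $f$ and
$\tilde f$ are independent, so $\tp_M(f)=\tp_M(\tilde f)$.

Let $Y(f)$ be the set of $(u,\eta)$ such that $\eta$ realizes $\tp_M(\tilde\xi)$ and
each $(u,\eta_i,f_i)$ realizes $q$. Define $Y(\tilde f)$ in the same way. If
$(u,\eta)\in Y(f)$ then $\rk(uf/\eta)\geq mr-(m-1)$, so $(u,\eta,f)$ is free and
$(u,\eta)\subset\cl(f)$. As $Y(f)$ is type-definable it is finite. Its elements lie
in $M(k)$, and $|Y(f)|=|Y(\tilde f)|$. We will show that every $(u,\eta)\in Y(f)$
has $u\neq u_0$ and has a deformation in $Y(\tilde f)$. By Lemma \ref{unique} these
deformations are distinct from each other and from
$(\tilde u_0,\tilde\xi)\in Y(\tilde f)$. This gives the contradiction
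$|Y(\tilde f)|>|Y(f)|$.

So fix $(u,\eta)\in Y(f)$. We first see that $u\notin\cl(u_0f_i)$ for every $i$. As
$I\not\subset I_0\cup\{i\}$, Lemma \ref{free} gives
$u\notin\cl(f_{I_0\cup\{i\}})$. If $I_0\neq\emptyset$ this suffices, because
$u_0\in\cl(f_{I_0})$. If $I_0=\emptyset$ then $u_0\notin\cl(f)=\cl(uf)$, and we
conclude by exchange. In particular $u\neq u_0$, and by Lemma \ref{curves}
$\rk(f_i/u_0\xi_iu\eta_i)=r-2$. Now
\begin{align*}
m(r-1)d=\dim(f/u_0\xi)
&\leq\dim(u\eta/u_0\xi)+\sum_i\dim(f_i/u_0\xi u\eta f_1\dots f_{i-1})\\
&\leq\dim(u\eta)+\sum_i\dim(f_i/u_0\xi_iu\eta_i)\\
&\leq md+m(r-2)d,
\end{align*}
so there is equality term by term. This gives the following.
\begin{enumerate}
\item[(a)] $(u,\eta)$ is coherent of dimension $md$, and $[u\eta]$ is algebraically
independent from $[u_0\xi]$ over $k_0$.
\item[(b)] $[f_i]$ is algebraically independent from
$[u_0\xi u\eta f_1\dots f_{i-1}]$ over $[u_0\xi_iu\eta_i]$.
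\item[(c)] $(u_0,\xi_i,u,\eta_i,f_i)$ has dimension $4d+(r-2)d$, so it is coherent.
In particular $\dim(f_i/u\eta_i)=(r-1)d$, and $[uf_i]$ is algebraically independent
from $[u_0f_i]$ over $[f_i]$.
\end{enumerate}

Let $W$ be the affine scheme over $k_0$ defined by the equations of $V(u\eta)$
together with those of all the $V(u\eta_if_i)$. It has the $k$-point
$w=c(u\eta f)$. By generic smoothness $V(u\eta)$ is smooth at $c(u\eta)$, and
$V(u\eta_if_i)\to V(u\eta_i)$ is smooth at $c(u\eta_if_i)$, of relative dimension
$(r-1)d$. The morphism $W\to V(u\eta)$ is the fibre product of base changes of these
morphisms. So $W$ is smooth at $w$, of dimension $md+m(r-1)d=mrd$. The product
$T=\prod_iV(f_i)$ is smooth at $c(f)$ of the same dimension. We claim that the
projection $W\to T$ is \'etale at $w$. For this it is enough that its differential
be injective.

A tangent vector in the kernel consists of a derivation $\delta_0$ of $[u\eta]$ and
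derivations $\delta_i$ of $[uf_i]$, where $\delta_i$ agrees with $\delta_0$ on
$[u\eta_i]$ and vanishes on $[f_i]$. By (a) we can extend $\delta_0$ to
$[u_0\xi u\eta]$ by zero on $[u_0\xi]$. By (c) we can extend $\delta_i$ to
$[u_0uf_i]$ by zero on $[u_0f_i]$. These extensions agree on $[u_0\xi_iu\eta_i]$.
By (b), applied for $i=1,\dots,m$ in turn, they all extend to one derivation. It
vanishes on every $[f_i]$, and so on $[f]$. As $(u,\eta)\subset\cl(f)$, the tangent
vector is zero. This proves the claim.

Now $c(\tilde f)$ is an $O$-point of $T$ congruent to $c(f)$. As $O$ is henselian,
it lifts to an $O$-point of $W$ congruent to $w$. This point gives a deformation
$(\tilde u,\tilde\eta)$ of $(u,\eta)$, and a deformation of each $(u,\eta_i,f_i)$.
By Lemma \ref{unique} the latter is $(\tilde u,\tilde\eta_i,\tilde f_i)$.
Deformations preserve types, so $(\tilde u,\tilde\eta)\in Y(\tilde f)$.
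\end{proof}

\section{Slopes}\label{slopes}
A derivative $(\partial y/\partial x)_f$ has $d^2$ entries, and it is defined using
the field $K$. In this section we show that nevertheless one element of $M$
accounts for it.

Fix a nonzero $t\in o$. Then $O\cap k(t)$ is the ring of the $t$-adic valuation, so
the henselization of $k(t)$ embeds in the valued fraction field of $O$. We denote it
$k\langle t\rangle$, and for a subfield $E\subset k$ we denote
$E\langle t\rangle\subset k\langle t\rangle$ the henselization of $E(t)$. It has
residue field $E$ and value group $\mathbb Z$. Recall that a henselian field of
residue characteristic zero has no proper immediate algebraic extension.
\begin{plem}\label{straighten}
Let $E\subset N$ be subfields of $k$ with $\td(N/E)$ finite. Let $H$ be a relatively
algebraically closed subfield of $N\langle t\rangle$ containing $E(t)$, with residue
field $S$. Then $S$ is relatively algebraically closed in $N$ and
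$\td(S/E)=\td(H/E(t))$. Moreover there is an automorphism $\beta$ of the valued
field $N\langle t\rangle$ which fixes $E\langle t\rangle$ pointwise, induces the
identity on the residue field, and maps $H$ onto $S\langle t\rangle$.
\end{plem}
\begin{proof}
The field $H$ is henselian. By Hensel's lemma an element of $N$ algebraic over $S$
is the residue of an element algebraic over $H$, so it is in $S$. We have
$\td(S/E)\leq\td(H/E(t))$ and $\td(N/S)\leq\td(N\langle t\rangle/H)$. On both sides
the sum is $\td(N/E)$, so these are equalities.

Lifting transcendence bases and using Hensel's lemma, choose a field embedding
$\sigma:N\to N\langle t\rangle$ over $E$ which is a section of the residue map and
satisfies $\sigma(S)\subset H$. It extends to an embedding of valued fields
$\alpha:N\langle t\rangle\to N\langle t\rangle$ with $\alpha(t)=t$, which is the
identity on $E\langle t\rangle$. The extensions $\alpha(S\langle t\rangle)\subset H$
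and $\alpha(N\langle t\rangle)\subset N\langle t\rangle$ are immediate, and they are
algebraic by the count of transcendence degrees. So they are trivial, and we take
$\beta=\alpha^{-1}$.
\end{proof}
\begin{prop}\label{slope}
Let $B$ and $f$ be finite tuples of $M$ with $(B,f)$ coherent. Let $x,y$ be entries
of $B$ with $x\notin\cl(f)$ and $y\in\cl(xf)\setminus\cl(\emptyset)$. If
$J=(\partial y/\partial x)_f$ is not a matrix over $[B]$, then there is a single
element $a\in M\cap\cl(Bf)$ such that $J$ is a matrix over $[Ba]$.
\end{prop}
\begin{proof}
Enlarging $f$ inside $\cl(f)$ we may assume that $\tp_M(xy/f)$ is stationary. Put
$\rho=\rk(f/B)$. Take $w\in k^d$ with entries algebraically independent over $[Bf]$,
and put $E=[Bw]$ and $N=[Bfw]$. We note that
\begin{equation}\label{generic-vector}
\text{if }F=[F]\subset[Bf]\text{ and }Jw\text{ is over }[Fw],
\text{ then }J\text{ is over }F.
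\end{equation}
Indeed, otherwise there is a derivation $\delta:[Bf]\to[Bf]$ vanishing on $F$ with
$\delta J\neq0$. Extending it by $\delta w=0$ we get $(\delta J)w=\delta(Jw)=0$,
against the choice of $w$.

We begin by moving the point $(x,y)$ along the curve. Let $j$ be the lift of $[xf]$
which is the identity on $[f]$ and sends $\dot x$ to $\dot x+tw$. It determines a
deformation $(x',y',f)$ of $(x,y,f)$. By Hensel's lemma $j$ takes values in
$N\langle t\rangle$, and $c(x')$ is in $E\langle t\rangle$. The map sending $b$ to
the residue of $(j(b)-b)/t$ is a derivation which vanishes on $[f]$ and sends
$\dot x$ to $w$. So $(j(\dot y)-\dot y)/t$ has residue $Jw$.

Let $H$ be the relative algebraic closure of $E(t,c(y'))$ in $N\langle t\rangle$,
and take $S$ and $\beta$ from Lemma \ref{straighten}. Then $S=[S]$, the vector $Jw$
is over $S$, and $\td(S/E)\leq\dim(y')=d$. As $\dim(f/E)=\rho d$, we obtain
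\begin{equation}\label{fibre}
\dim(f/S)\geq(\rho-1)d.
\end{equation}
By \eqref{generic-vector} $S\neq E$. So $c(y')$ is not algebraic over $E(t)$, and
$y'\notin\cl(Bx')$. Also $c(x')$ is not algebraic over $k$, so $x'\notin\cl(Bf)$.
Therefore
\begin{equation}\label{drop}
\rk(f/Bx'y')=\rho-1.
\end{equation}

Next we take several curves with the same field $S$, and deform them so that they
have a second point in common. Put $f_1=f$. By Lemma \ref{coordinates} and
saturation there are realizations $f_2,f_3$ of $\tp(f/SB)$ in $M(k)$ with
$\dim(f_1f_2f_3/S)=3\dim(f/S)$. Let $\theta_i$ be an automorphism of $K$ over $SB$
with $\theta_i(f)=f_i$. As $N=[Sf]$, the field $N_i=\theta_i(N)=[Sf_i]$ is contained
in $k$. Let $\iota_i:N\langle t\rangle\to N_i\langle t\rangle$ be the isomorphism of
valued fields which is $\theta_i$ on $N$ and fixes $t$. It is the identity on
$S\langle t\rangle$.

The map $\iota_i\beta\theta_i^{-1}$ is a lift of $N_i$ which fixes $[B]$. It
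determines a deformation $(B,\hat f_i)$ of $(B,f_i)$. The map
$\iota_i\beta j\theta_i^{-1}$ is a lift of $[xf_i]$, and it agrees with the previous
one on $[f_i]$. It sends $c(x)$ to $c(x')$. It sends $c(y)$ to $\beta(c(y'))$,
because this tuple lies in $S\langle t\rangle$. So it determines a deformation
$(x',\hat y,\hat f_i)$ of $(x,y,f_i)$, in which $\hat y$ does not depend on $i$.

The embedding $\iota_i\beta$ sends $c(Bfx')$ to $c(B\hat f_ix')$. Hence $c(x')$ is
not algebraic over $[B\hat f_i]$, and
\begin{equation}\label{outside}
x'\notin\cl(B\hat f_i).
\end{equation}
Thus $(B,\hat f_i)$ has the type of $(B,f)$, the tuple $(x',\hat y,\hat f_i)$ has
the type of $(x,y,f)$, and $(x',\hat y)$ is independent from $B$ over $\hat f_i$. By
stationarity $\tp_M(B\hat f_ix'\hat y)=\tp_M(Bfx'y')$. From \eqref{drop} we get, for
$i=1,2$,
\begin{equation}\label{common-point}
\rk(B\hat f_i\hat f_3x')\leq\rk(B)+2+2(\rho-1)=\rk(B)+2\rho.
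\end{equation}

Now we return to the curves $f_i$. Fix $i\in\{1,2\}$, and choose a basis
$\xi=(\xi_1,\dots,\xi_n)$ of $(B,f_i,f_3)$ among its entries, with $\xi_1$ the entry
$x$ of $B$. Each $\xi_l$ has dimension $d$, because $(B,f_i)$ and $(B,f_3)$ are
coherent. Let $\hat\xi$ be the corresponding subtuple of $(B,\hat f_i,\hat f_3)$.
A minimal dependent subtuple of $\hat\xi$ would have at least two entries, against
Proposition \ref{semicontinuity} with $I_0=\emptyset$. So $\hat\xi$ is independent.
Suppose $x'\in\cl(\hat\xi)$. Then the same proposition applies to $(\xi,x)$ and
$(\hat\xi,x')$, with $I_0=\{1,n+1\}$. It gives $x'\in\cl(x\hat\xi_l)$ for some $l$,
against \eqref{outside}. So $(\hat\xi,x')$ is independent, and by
\eqref{common-point} $n+1\leq\rk(B)+2\rho$. This says that
\[
\rk(f_3/Bf_1)\leq\rho-1,\qquad\rk(f_3/Bf_2)\leq\rho-1.
\]
On the other hand $\dim(f_3/Bf_1f_2)\geq\dim(f_3/Sf_1f_2)=\dim(f/S)$. So
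\eqref{inequality} and \eqref{fibre} give $\rk(f_3/Bf_1f_2)\geq\rho-1$.

The three ranks are therefore equal to $\rho-1$, and $\Cb(f_3/Bf_1f_2)$ lies in
$\cl(Bf_1)\cap\cl(Bf_2)$. It is not in $\cl(B)$, since $\rk(f_3/B)=\rho$. By weak
elimination of imaginaries there is $a\in M$ in this intersection with
$a\notin\cl(B)$. Then $[a]\subset N_1\cap N_2=S$. By coherence and the choice of $w$
we have $\dim(a/E)=d$, so $S=[Baw]$. As $Jw$ is over $S$, \eqref{generic-vector}
shows that $J$ is over $[Ba]$.
\end{proof}

\section{Structures of positive dimension}\label{positive}
We now use the chain rule to make affine maps act on derivatives, and Proposition
\ref{slope} to transfer this action to $M$.
\begin{prop}\label{field}
Let $K$ be deformable, for example a field of characteristic zero with a nontrivial
henselian valuation. Let $M$ be a strongly minimal structure interpretable in $K$
and of positive dimension, for example one whose universe is a definable subset of
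$K^n$. If $M$ is not locally modular then it interprets an algebraically closed
field.
\end{prop}
\begin{proof}
Take $B=(x,y_0,y_1,y_2,p_1,p_2)\in M^6$ of dimension $6d$. Choose one after the
other $g,h_1,h_2\in M^r$ and $f_1,f_2\in M^{r-1}$ such that
\[
(x,y_0,g),\qquad(x,p_i,h_i),\qquad(y_{i-1},y_i,(p_i,f_i))\qquad(i=1,2)
\]
realize $q$. Take each of the largest possible dimension over $B$ and the previous
ones, and put $F=(g,h_1,h_2,f_1,f_2)$. Then $(B,F)$ is coherent. Each of the five
tuples is independent from $B$ and the other four, over the entries of $B$ displayed
with it. The rank of $(B,F)$ is $6+3(r-1)+2(r-2)=5r-1$, so $(x,F)$ is a basis of it.
In the same way $(x,y_0,h_1,h_2,f_1,f_2)$ is a basis of $(B,h_1,h_2,f_1,f_2)$, and
it remains one if $y_0$ is replaced by $y_1$. So the following derivatives are
defined, where $i=1,2$ and $l=0,1,2$:
\begin{align*}
A_i&=(\partial y_i/\partial y_{i-1})_{p_if_i},&
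A_3&=(\partial y_2/\partial y_0)_{p_1f_1p_2f_2},\\
U_i&=(\partial y_i/\partial x)_{y_{i-1}h_if_i},&
U_3&=(\partial y_2/\partial x)_{y_0h_1h_2f_1f_2},\\
X_l&=(\partial y_l/\partial x)_F.
\end{align*}
The three matrices $A_1,A_2,A_3$ are invertible, and
$X_0=(\partial y_0/\partial x)_g$. By the chain rule
\begin{equation}\label{affine}
\begin{gathered}
X_1=A_1X_0+U_1,\qquad X_2=A_2X_1+U_2=A_3X_0+U_3,\\
A_3=A_2A_1,\qquad U_3=A_2U_1+U_2.
\end{gathered}
\end{equation}
Also $U_i=P_iH_i$ for $i=1,2$, where $P_i=(\partial y_i/\partial p_i)_{y_{i-1}f_i}$
and $H_i=(\partial p_i/\partial x)_{h_i}$. The matrix $P_i$ is over $[Bf_i]$. It is
invertible, because $p_i\in\cl(y_{i-1}y_if_i)$ by Lemma \ref{curves} with $C=f_i$.

Say that a matrix \emph{involves} one of the five tuples of $F$ if it is not over
the field $[BF']$, where $F'$ consists of the other four. By Lemmas \ref{transversal}
and \ref{coherence}, $X_0$ involves $g$, $H_i$ involves $h_i$, and $A_i$ involves
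$f_i$ for $i=1,2$. Hence $U_1$ and $X_1$ involve $h_1$, the matrices $U_2,U_3,X_2$
involve $h_2$, and $A_3$ involves $f_2$. In particular none of the nine matrices in
\eqref{affine} is over $[B]$.

By Proposition \ref{slope}, for each of these matrices $Z$ there is
$z\in M\cap\cl(BF)$ such that $Z$ is over $[Bz]$. We denote by $a_i,u_i,s_l$ the
elements so attached to $A_i,U_i,X_l$. Let $\Theta$ be any coherent tuple extending
$(B,F)$. By Lemma \ref{coherence}, for every finite tuple $b$ in $M\cap\cl(\Theta)$,
\begin{equation}\label{hull}
Z\text{ is over }[Bb]\quad\text{if and only if}\quad z\in\cl(Bb).
\end{equation}

Put $\gamma_i=(a_i,u_i)$. We check the hypotheses of Proposition
\ref{configuration} over $B$. Adjoin to $B$ the tuples $g,f_1,f_2,h_1,h_2$ in this
order. By \eqref{hull} the elements $s_0,a_1,a_2,u_1,u_2$ enter the algebraic
closure one at each step, so $\rk(\gamma_1\gamma_2s_0/B)=5$. The equations
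\eqref{affine} can be solved for any one of the pairs $(A_i,U_i)$ in terms of the
other two. So by \eqref{hull} each $\gamma_i$ is algebraic over $B$ and the other
two. In the same way, for each of the three triples $(\gamma,s,s')$ of Proposition
\ref{configuration}, $s$ and $s'$ are interalgebraic over $B\gamma$. It follows that
over $B$ each $\gamma_i$ has rank $2$ and each $s_l$ has rank $1$.

It remains to compute the canonical bases. By Lemma \ref{coordinates} there is an
automorphism of $K$, denoted by a star, which fixes $\acl(Bh_1h_2f_1f_2)$ pointwise
and satisfies $\dim(g^*/BF)=(r-1)d$. It fixes all the $A_i$, $U_i$ and $\gamma_i$.
The tuple $\Theta=(B,F,g^*)$ is coherent. We have $s_0^*\notin\cl(BF)$, and so also
$s_1^*,s_2^*\notin\cl(BF)$. By Lemma \ref{transversal} $X_0-X_0^*$ is invertible,
and by \eqref{affine}
\[
X_1-X_1^*=A_1(X_0-X_0^*),\qquad X_2-X_2^*=A_2(X_1-X_1^*)=A_3(X_0-X_0^*).
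\]
So all these differences are invertible, and we can solve for $A_i$ and then for
$U_i$. By \eqref{hull}, for each of the three triples $(\gamma,s,s')$ we get
$\gamma\subset\cl(Bss's^*s'^*)$. Hence
\[
\rk(ss's^*s'^*/B)=\rk(\gamma ss^*/B)=4.
\]
The element $\sigma=\Cb(ss'/B\gamma)$ is fixed by the star, so both $(s,s')$ and
$(s^*,s'^*)$ have rank one over it. Thus $\rk(\sigma/B)\geq2$, and there is equality
because $\sigma\in\cl(B\gamma)$.
\end{proof}
An algebraically closed field of characteristic zero is deformable by Lemma
\ref{examples}, and it eliminates imaginaries. So the case of such a field gives
another proof of the main theorem of \cite{castle}.

\section{Structures of dimension zero}\label{zero}
In this section $K$ is elementarily equivalent to $\mathbb Q_p$. We write $\Gamma$
for its value group and $D_\alpha=\{x\in K\mid v(x)\geq\alpha\}$. An element of
$\Gamma$ is \emph{infinite} if it is larger than every integer. Definable means
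definable in $K^{eq}$ with parameters. Let $S_n$ be the set of lattices in $K^n$,
that is, of free $D_0$-submodules of rank $n$.
\begin{prop}\label{imaginaries}
The theory of $\mathbb Q_p$ eliminates imaginaries in the sorts $K$ and $S_n$,
$n\geq1$.
\end{prop}
This is the theorem of Hrushovski, Martin and Rideau \cite{hmr}.

We also need cell decomposition in one variable. A definable subset of $\Gamma$ is a
finite union of intersections of an interval with a congruence class
\cite{cluckers}. A definable subset of $K$ is a finite union of points and of cells
\[
\{x\mid\alpha<v(x-a)<\beta,\ x-a\in b(K^{\times})^n\},
\]
where $\alpha,\beta\in\Gamma\cup\{\pm\infty\}$, see \cite{denef}. The next lemma uses
it in the same way as Sections 3 and 4 of \cite{acosta}.
\begin{plem}\label{balls}
Let $C$ be an infinite definable set and let $\nu\in\Gamma$ be infinite. If $\phi$
is a definable map from $C$ to $\Gamma$, or to $K/D_0$, then there is an infinite
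definable $C'\subset C$ such that $\phi(C')$ lies in an interval of length $\nu$,
respectively in a coset of $D_{-\nu}/D_0$.
\end{plem}
\begin{proof}
If $\phi(C)$ is finite take an infinite fibre. Otherwise it is enough to find an
infinite definable subset of $\phi(C)$ which lies in such an interval or coset. For
$\Gamma$ this is immediate from cell decomposition.

For $K/D_0$, some cell of the preimage of $\phi(C)$ in $K$ meets infinitely many
cosets of $D_0$. Let $a$ be its centre. As $D_{-l}/D_0$ is finite for
$l\in\mathbb N$, by saturation the cell has a point $x$ with $-v(x-a)$ infinite. By
Hensel's lemma the cell contains $x+D_{v(x-a)+l}$ for some $l\in\mathbb N$. So it
contains $x+D_{-\mu}$ for an infinite $\mu\leq\nu$.
\end{proof}
For $\nu\geq0$, call two lattices \emph{$\nu$-close} if each of them contains the
product of the other with $D_\nu$.
\begin{plem}\label{lattices}
Let $C$ be an infinite definable set, $z\mapsto\Lambda_z$ a definable map from $C$
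to $S_n$, and $\nu$ infinite. Then there is an infinite definable $C'\subset C$ such
that the $\Lambda_z$ with $z\in C'$ are pairwise $\nu$-close.
\end{plem}
\begin{proof}
We use induction on $n$. As $S_1=\Gamma$, the case $n=1$ is Lemma \ref{balls}. For
$n>1$ take an infinite $\mu$ with $5\mu\leq\nu$. Let $\Lambda_z'$ be the
intersection of $\Lambda_z$ with $K^{n-1}\times0$, and let $\Lambda_z''$ be its
projection to the last coordinate. Shrinking $C$ we may assume that the $\Lambda'_z$
are pairwise $\mu$-close, and so are the $\Lambda''_z$. After linear changes of
coordinates in $K^{n-1}$ and in $K$ we have, for all $z\in C$,
\[
(D_\mu)^{n-1}\subset\Lambda_z'\subset(D_{-\mu})^{n-1},\qquad
D_\mu\subset\Lambda_z''\subset D_{-\mu}.
\]
Fix $b$ with $v(b)=\mu$. For each $z$ there is $u_z\in K^{n-1}$ with
$(u_z,b)\in\Lambda_z$, and its class in $(K/D_{-\mu})^{n-1}$ is a definable function
of $z$. Applying Lemma \ref{balls} to the $n-1$ coordinates of $bu_z$, we may assume
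that $u_z-u_{z'}\in(D_{-2\mu})^{n-1}$ for all $z,z'\in C$.

Let $w\in\Lambda_z$ have last coordinate $s$. Then $bs\in D_0$, and
$b^2w-bs(u_z,b)$ lies in $\Lambda_z'$. So
$b^2w\in\Lambda_{z'}+(D_{-2\mu})^{n-1}\times0$, and multiplying by $b^3$ gives
$b^5w\in\Lambda_{z'}$. The lattices are therefore pairwise $5\mu$-close.
\end{proof}
\begin{plem}\label{neighbours}
If $C\subset S_n$ is infinite and definable and $N\in\mathbb N$, then there is
$z\in C$ such that $\acl(z)$ contains $N$ distinct elements of $C$.
\end{plem}
\begin{proof}
Consider the set of $\nu\geq0$ such that $C$ has $N$ distinct pairwise $\nu$-close
elements. It is definable, and it contains every infinite $\nu$ by Lemma
\ref{lattices}. So its minimum is an integer $l$. Only finitely many lattices are
$l$-close to a given $\Lambda$, because $D_{-l}\Lambda/D_l\Lambda$ is finite. Take
for $z$ any one of the $N$ elements.
\end{proof}
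The point here is that the parameters of $C$ do not appear in $\acl(z)$.
\begin{prop}\label{dimension-zero}
A strongly minimal structure $M$ of dimension zero interpretable in $K$ is locally
modular.
\end{prop}
\begin{proof}
Suppose not. The field $K$ has dp-rank one \cite{dgl}, and dp-rank is subadditive
\cite{kou}. So there is an integer $l$ such that, given $z\in M^2$ and $l$ mutually
indiscernible sequences, one of the sequences is indiscernible over $z$. Take $q$ as
in Lemma \ref{curves} with $r\geq l$. Let $(b_s)_{s\in\mathbb Q}$ be a sequence of
distinct elements of $M$ which is indiscernible in $K^{eq}$, and put
$f=(b_1,\dots,b_r)$. This tuple is independent, so $(x,y,f)$ realizes $q$ for some
$x,y$.

Let $C\subset M^2$ be a strongly minimal set, definable in $M$, whose generic type
is the strong type of $(x,y)$ over $f$. As $M$ eliminates $\exists^\infty$, there is
$N$ such that a conjugate of $C$ which has $N$ points in common with $C$ has
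infinitely many. So an automorphism of $M$ which fixes $N$ distinct points of $C$
fixes $\Cb(xy/f)$. Therefore $f$ is algebraic over any $N$ distinct points of $C$.

By Proposition \ref{imaginaries}, and taking direct sums of lattices, there is a
$0$-definable injection of $M^2$ into some $K^m\times S_n$. As $M$ has dimension
zero, the components in $K^m$ belong to $k_0^m$. By compactness they take finitely
many values, so they are constant on an infinite definable subset of $C$. By Lemma
\ref{neighbours} there is $z\in C$ such that $\acl(z)$ contains $N$ points of $C$.
Then $f\subset\acl(z)$. So none of the $r$ mutually indiscernible sequences
$(b_s:|s-i|<1/2)$, $i=1,\dots,r$, is indiscernible over $z$. This contradicts the
choice of $l$.
\end{proof}

\section{Strongly minimal structures in $p$-adically closed fields}
We can now put the two cases together. In this section fields need not be
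saturated, and a $p$-adically closed field is one elementarily equivalent to a
finite extension of $\mathbb Q_p$.
\begin{prop}\label{main}
Every strongly minimal structure interpretable in a $p$-adically closed field is
locally modular.
\end{prop}
\begin{proof}
Passing to an elementary extension of the field replaces the structure $M$ by an
elementary extension, so we may assume that the field is a monster model. A finite
extension of $\mathbb Q_p$ is interpretable in $\mathbb Q_p$, so we may assume that
the field is elementarily equivalent to $\mathbb Q_p$. It is deformable by Lemma
\ref{examples}.

Suppose $M$ is not locally modular. By Proposition \ref{dimension-zero} it has
positive dimension, and by Proposition \ref{field} it interprets an algebraically
closed field. By Proposition \ref{p-adic-fields} this is a finite extension of the
ambient field. But the value group of such an extension is not divisible, so it is
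not algebraically closed.
\end{proof}
Nontrivial locally modular structures occur in both cases of the proof. The pure
groups $(K,+)$ and $K/D_0$ are strongly minimal, of dimensions one and zero.

The result extends to all structures of finite rank.
\begin{prop}\label{one-based}
Let $N$ be interpretable in a $p$-adically closed field. If its theory is
superstable and all its types have finite $U$-rank, then $N$ is one-based. In
particular the groups definable in $N$ are abelian-by-finite.
\end{prop}
\begin{proof}
Such a theory is one-based if all its stationary types of $U$-rank one are locally
modular, see Section 2.5 of \cite{gst}. Suppose one of them is not locally modular.
Then it is nontrivial, so it is weakly minimal by \cite{buechler-2}. A weakly minimal
type which is not locally modular has Morley rank one by \cite{buechler-1}. So it is
the generic type of a strongly minimal set, and the structure induced on this set
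contradicts Proposition \ref{main}. The statement on groups holds in every one-based
stable theory \cite{weakly-normal}.
\end{proof}
The assumption on the rank cannot be dropped. Let $K$ be as in Section \ref{zero},
fix an infinite $\nu$, and join each ball $a+D_\alpha$ to the ball $a+D_{\alpha-\nu}$.
This graph has no cycles and all its vertices have infinite degree. So it is a free
pseudoplane, which is $\omega$-stable and not one-based.

Finally, for definable structures the conclusion of Proposition \ref{main} holds in
almost every henselian field of characteristic zero.
\begin{prop}\label{henselian}
Let $K$ be a field of characteristic zero with a nontrivial henselian valuation,
which is neither algebraically closed nor real closed. Then every strongly minimal
structure definable in the valued field $K$, with universe a subset of $K^n$, is
locally modular.
\end{prop}
\begin{proof}
We may assume that $K$ is a monster model. If $M$ is not locally modular it
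interprets an algebraically closed field, by Proposition \ref{field}. This field is
definable in $K$, because $M$ weakly eliminates imaginaries and $K$ codes finite
sets of tuples. Now $K$ is $1$-h-minimal \cite{hensel}, and an infinite field
definable in a $1$-h-minimal field is definably isomorphic to a finite extension of
it \cite{acosta-hasson}. By the Artin--Schreier theorem $K$ is algebraically closed
or real closed.
\end{proof}
Here definable cannot be replaced by interpretable, as the residue field of
$\mathbb C((t))$ shows. I have not treated the structures of dimension zero in
henselian fields other than the $p$-adically closed ones, nor the analytic language.

\end{document}
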